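\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\title{Structure neutral measures of multivariate risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekeland, Galichon and Henry proved that a convex continuous functional of square integrable random vectors is a maximal correlation risk measure exactly when it is \emph{structure neutral}. We find all real-valued structure neutral functionals on $L^p(\R^d)$, for every $0\le p\le\infty$, assuming no convexity, continuity, monotonicity or measurability. For $1<p<\infty$ they are the maximal correlation measures plus an additive function of the mean. Explicit extra terms appear for $p=1$ and $p=\infty$, and only zero remains for $p<1$. Among rearrangement invariant spaces with the Fatou property, we determine those on which convexity is automatic and those on which the maximal correlation representation holds. We also extend the multivariate Kusuoka theorem to baseline distributions that are not carried by a line.
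\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{MSC 2020 subject classification}: 91G70, 39B52, 46E30, 49Q22}

\section*{Introduction}

Kusuoka \cite{Kusuoka} described the law invariant, comonotonic additive, coherent measures of a scalar risk as weighted averages of quantiles. Their counterparts for random vectors are the maximal correlation measures of R\"uschendorf \cite{Ruschendorf}. Ekeland, Galichon and Henry \cite[Theorem 1]{EGH} characterized these on $L^2(\R^d)$ by three axioms, jointly called \emph{strong coherence}: convexity, continuity and structure neutrality. The last one says that the sum of two capital requirements equals the requirement of the merged position under the worst dependence. They note that their result extends to $1<p<\infty$. Ekeland and Schachermayer \cite{ES} treated convex, monotone, cash invariant functionals on $L^\infty(\R^d)$, where a singular part appears.

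Both papers rest on convex duality, so they need convexity and continuity from the outset. We show that structure neutrality suffices. On $L^p(\R^d)$ with $1\le p\le\infty$, every real-valued solution of the structure neutrality equation becomes convex and Lipschitz once a law invariant additive functional is subtracted. This leads to the list of all solutions for all $p\in[0,\infty]$. The redundancy of convexity depends on the space of risks: on some Banach spaces there are Lipschitz, monotone, cash additive solutions that are not convex. Under the Fatou property we find the exact dividing line.

Several earlier results are related in spirit. Simon and Volkmann \cite{SV} solved $f(x)+f(y)=\max\{f(x+y),f(x-y)\}$ without regularity assumptions, and Baron and Volkmann \cite{BV} replaced the two signs by the unit circle. Wang, Bignozzi and Tsanakas \cite{WBT} showed that worst-case aggregation of many copies of a scalar risk turns distortion and shortfall risk measures into coherent ones. The Fatou property is known to be automatic for large classes of law invariant functionals that are already convex and monotone \cite{JST,CGLL1}. Law invariant \emph{linear} functionals were studied by Kwapie\'n \cite{Kwapien}, Figiel and Kalton \cite{FK}, Sukochev and Zanin \cite{SZ}, and Chen, Gao, Leung and Li \cite{CGLL2}. What we need of that linear theory is essentially known, and we reprove it in the form we use.

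Section 1 solves the structure neutrality equation. Section 2 applies the solution to comonotonic additivity. Section 3 shows that our conditions on the space of risks are necessary. The appendices deal with additive functionals and optimal transportation.

\subsection*{Notations and conventions}

The probability space $(\Omega,\mathcal F,\Prob)$ is nonatomic, and no separability is assumed. We write $X\sim Y$ for equality in distribution, and then call $Y$ a \emph{copy} of $X$. A vector $X$ is \emph{symmetric} if $X\sim-X$, and \emph{simple} if it takes finitely many values. The Euclidean norm is $|\cdot|$, the decreasing rearrangement of $|X|$ on $(0,1)$ is $X^*$, and $\xi$ denotes a uniform variable on $(0,1)$. The set $\mathcal P_q$ consists of the probabilities on $\R^d$ with finite $q$-th moment, or with compact support if $q=\infty$. The exponents $p$ and $q$ are conjugate.

A \emph{rearrangement invariant (r.i.) space} is a nonzero Banach space $\X$ of random variables with the following property: if $X\in\X$ and $Y^*\le X^*$, then $Y\in\X$ and $\|Y\|\le\|X\|$. The inclusions $L^\infty\subset\X\subset L^1$ are then continuous, and we normalize $\|1\|=1$. We write $\X_d$ for the space of $\R^d$-valued $X$ with $|X|\in\X$, and $\|X\|$ for the norm of $|X|$. The spaces $L^p_d$, $0\le p\le\infty$, are defined likewise. For $p<1$ we put $\|X\|=\E[\phi(|X|)]$, where $\phi(t)=t^p$ if $p>0$ and $\phi(t)=\min(t,1)$ if $p=0$. This quantity satisfies the triangle inequality.

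All functionals are real-valued. A map $A$ is \emph{additive} if $A(X+Y)=A(X)+A(Y)$; it need not be $\R$-linear. A functional is \emph{law invariant} if it takes the same value on all copies of a vector.

Every Borel probability on a Polish space is the law of a random element defined on $\Omega$. When only laws matter, we may therefore replace a countable family of vectors by another with the same joint law. In this way we adjoin independent variables, and glue couplings along a common marginal, without further comment.

\section{Structure neutrality as the only axiom}

\subsection{Motivation: which axioms are needed?}

In \cite{EGH}, structure neutrality expresses that a capital rule rewards neither splitting a firm nor, in the worst case, merging two firms. Convexity is justified separately, by a preference for diversification. We ask what the first requirement implies by itself.

\begin{definition}[Structure neutrality]
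A functional $\varrho:\X_d\to\R$ is \emph{structure neutral} if, for all $X,Y\in\X_d$,
\[
\varrho(X)+\varrho(Y)=\sup\{\varrho(\tilde X+\tilde Y):\ \tilde X\sim X,\ \tilde Y\sim Y\}.
\]
\end{definition}

Such a functional is subadditive. Taking $X=Y=0$ gives $\varrho(0)=0$, and then taking $Y=0$ gives law invariance. By induction and gluing,
\begin{equation}\label{nfold}
\varrho(X_1)+\dots+\varrho(X_n)=\sup\{\varrho(\tilde X_1+\dots+\tilde X_n):\ \tilde X_i\sim X_i\}.
\end{equation}

\subsection{Three families of solutions}

\begin{definition}[Maximal correlation; worst case]
A probability $\mu$ on $\R^d$ is \emph{admissible} for an r.i.\ space $\X$ if $\E[|U||Y|]$ is bounded over $U\sim\mu$ and $\|Y\|\le1$. The \emph{maximal correlation measure} with baseline $\mu$ is then
\[
\varrho_\mu(X)=\sup\{\E[\tilde X\cdot U]:\ \tilde X\sim X,\ U\sim\mu\},\qquad X\in\X_d.
\]
For a finite positive measure $\kappa$ on the unit sphere of $\R^d$, the \emph{worst case functional} is
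\[
\sigma_\kappa(X)=\int\esssup(\theta\cdot X)\,d\kappa(\theta),\qquad X\in L^\infty_d.
\]
\end{definition}

For $\X=L^p$, admissibility means $\mu\in\mathcal P_q$. In that case one may keep $\tilde X=X$ fixed, as in \cite{EGH}: the two suprema are Lipschitz in $X$ and agree on simple vectors.

The third family consists of the law invariant additive functionals. It contains $a(\E X)$ for every additive $a:\R^d\to\R$. On $L^1_d$ there are others.

\begin{example}[Tail means]\label{ex:tail}
Let $c_0$ and $\ell^1$ be the spaces of null and of summable sequences in $\R^d$. For $X\in L^1_d$, let
\[
\Lambda(X)=\text{the class of }\big(\E[X\one_{\{|X|>2^k\}}]\big)_{k\ge0}\text{ in }c_0/\ell^1 .
\]
This map is law invariant and odd. It is also additive. Indeed, let $x_1+x_2+x_3=0$ and $M=\max_i|x_i|$. The vector $\sum_ix_i\one_{\{|x_i|>2^k\}}$ vanishes if $2^k\ge M$, and has norm at most $3\cdot2^k$ otherwise. These norms sum to at most $6M$, and it remains to apply this to $(X,Y,-X-Y)$. For $d=1$ and $X\ge0$, we have $\Lambda(X)\ne0$ exactly when $\E[X\log^+X]=\infty$.
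\end{example}

\begin{lemma}\label{lem:solutions}
Let $A$ be law invariant and additive. Then $\varrho_\mu+A$ is structure neutral on $\X_d$ for admissible $\mu$, and $\varrho_\mu+\sigma_\kappa+A$ is structure neutral on $L^\infty_d$ for $\mu\in\mathcal P_1$.
\end{lemma}

\begin{proof}
The functional $A$ contributes equally to both sides of the equation, so we may take $A=0$. Both $\varrho_\mu$ and $\sigma_\kappa$ are law invariant and subadditive. Glue nearly optimal couplings $(\tilde X,U)$ and $(\tilde Y,U)$ along $U$. Then $\E[(\tilde X+\tilde Y)\cdot U]$ is as close as we wish to $\varrho_\mu(X)+\varrho_\mu(Y)$, which proves the first assertion.

For the second, mix the law of $(\tilde X,\tilde Y,U)$ with the product of its three marginals, giving the product a small positive weight. The expectation changes little, and now $\esssup\theta\cdot(\tilde X+\tilde Y)=\esssup\theta\cdot X+\esssup\theta\cdot Y$ for every $\theta$.
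\end{proof}

\subsection{Characterization}

Our main result is that there are no other solutions.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0\le p\le\infty$. A functional $\varrho:L^p_d\to\R$ is structure neutral if and only if it has the form
\[
\varrho(X)=
\begin{cases}
0, & 0\le p<1,\\
\varrho_\mu(X)+a(\E X)+b(\Lambda(X)), & p=1,\\
\varrho_\mu(X)+a(\E X), & 1<p<\infty,\\
\varrho_\mu(X)+\sigma_\kappa(X)+a(\E X), & p=\infty.
\end{cases}
\]
Here $\mu\in\mathcal P_q$, $\kappa$ is a finite positive measure on the unit sphere, and $a:\R^d\to\R$ and $b:c_0/\ell^1\to\R$ are additive.
\end{theorem}

For $1<p<\infty$, every solution thus coincides with a maximal correlation measure on centered risks. Very little is needed to remove the additive terms altogether.

\begin{corollary}\label{cor}
Let $1\le p<\infty$. A structure neutral $\varrho:L^p_d\to\R$ is a maximal correlation measure in each of the following cases:
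\begin{itemize}
\item[(i)] $p>1$, and the restriction of $\varrho$ to constant vectors is Lebesgue measurable;
\item[(ii)] $\varrho$ is bounded above on some ball;
\item[(iii)] $\varrho$ is nondecreasing for the componentwise order.
\end{itemize}
For $p=\infty$, each of these conditions gives $\varrho=\varrho_\mu+\sigma_\kappa$.
\end{corollary}

For $p\ge1$ we shall deduce Theorem \ref{thm:main} from a result on general r.i.\ spaces. Put
\begin{equation}\label{delta}
\delta_n(X)=\frac1n\sup\Big\{\big\|\max_{i\le n}|X_i|\big\|:\ X_i\sim X\Big\}=\frac1n\|X^*(\xi/n)\|.
\end{equation}
The two expressions agree because $\Prob(\max_i|X_i|>s)\le\min\{1,n\Prob(|X|>s)\}$, with equality when $|X_i|=X^*(\xi+i/n\bmod1)$.

\begin{definition}[Dilation condition]
An r.i.\ space satisfies \emph{(D)} if $\delta_n(X)\to0$ for each of its elements $X$.
\end{definition}

This condition governs the existence of singular law invariant linear functionals \cite{SZ}; see also \cite{CGLL2}. Since $\delta_n(X)\le R/n+\|(|X|-R)^+\|$ for all $R>0$, it holds whenever $L^\infty$ is dense in $\X$. In particular it holds in $L^p$ for $1\le p\le\infty$.

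It also holds in the Orlicz space of any finite Young function $\Phi$. Indeed, if $\E[\Phi(|X|/\lambda)]<\infty$, truncation gives $\E[\Phi(\max_i|X_i|/\lambda)]=o(n)$, and convexity gives $\E[\Phi(\max_i|X_i|/(n\varepsilon))]\to0$ for every $\varepsilon>0$.

\begin{theorem}\label{thm:ri}
Let $\X$ be an r.i.\ space and let $\varrho:\X_d\to\R$ be structure neutral.
\begin{itemize}
\item[(i)] If $\X$ satisfies \emph{(D)}, then $\varrho=\varrho_0+A$, where $A$ is law invariant and additive, and $\varrho_0$ is Lipschitz, sublinear and structure neutral.
\item[(ii)] If $L^\infty$ is a dense proper subspace of $\X$, then one can take $\varrho_0=\varrho_\mu$ with $\mu$ admissible.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:ri}}

We first bound $\varrho$ on symmetric vectors, then prove homogeneity, then split off the additive part. Duality is used only after convexity has been obtained.

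\subsubsection{Automatic boundedness}

\begin{lemma}\label{lem:bounded}
Let $\X$ be an r.i.\ space, or $L^p$ with $0\le p<1$. If $\varrho:\X_d\to\R$ is structure neutral, there is a constant $C$ such that
\[
\varrho(S)\le C(1+\|S\|),\qquad \varrho(X)+\varrho(-X)\le C(1+\|X\|)
\]
for every symmetric $S\in\X_d$ and every $X\in\X_d$.
\end{lemma}

\begin{proof}
We claim that, for some $\eta>0$, $\varrho$ is bounded above on the symmetric $S$ with $\|S\|\le\eta$. Otherwise there are symmetric $S_k$, $k\ge1$, with $\|S_k\|\le2^{-k}$ and $\varrho(S_k)>k2^k$. Take $\xi$ independent of this sequence, and put
\[
Z_k=S_k\one_{\{2^{-k}<\xi\le2^{1-k}\}},\qquad Z=\frac12\sum_{k\ge1}Z_k\in\X_d.
\]
As $S_k$ is a sum of $2^k$ copies of $Z_k$, we have $\varrho(Z_k)>k$. The vector $Z-Z_k$ is obtained from $Z$ by changing the sign of the $k$-th of its disjoint symmetric pieces, so $Z-Z_k\sim Z$. Hence
\[
k<\varrho(Z_k)\le\varrho(Z)+\varrho(Z_k-Z)=\varrho(Z)+\varrho(-Z)
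\]
for all $k$, which is absurd.

Any symmetric $S$ is a sum of $r=\lfloor\|S\|/\eta\rfloor+1$ symmetric vectors of size $\|S\|/r$. In the normed case, use $S/r$. For $p<1$, restrict $S$ to the cells of an equiprobable partition independent of $S$. This gives the first bound.

If $X'\sim X''\sim X$, let $X'''$ be a copy of $X$ independent of $(X',X'')$. Then
\begin{equation}\label{twosym}
X'-X''=(X'-X''')+(X'''-X'')
\end{equation}
is a sum of two symmetric vectors, each of size at most $2\|X\|$. By structure neutrality, $\varrho(X)+\varrho(-X)$ is the supremum of $\varrho(X'-X'')$. The second bound follows after enlarging $C$.
\end{proof}

\subsubsection{Automatic homogeneity}

Until the end of the proof of Theorem \ref{thm:ri}, $\X$ is an r.i.\ space satisfying (D), and $\varrho:\X_d\to\R$ is structure neutral.

\begin{lemma}\label{lem:homog}
We have $\varrho(rX)=r\varrho(X)$ for all rational $r\ge0$.
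\end{lemma}

\begin{proof}
We use a classical balancing argument (cf.\ \cite{BG}). Given $z_1,\dots,z_n\in\R^d$, an extreme point of $\{t\in[-1,1]^n:\sum t_jz_j=0\}$ has at most $d$ coordinates in $(-1,1)$. Rounding these gives signs $\epsilon_j$ with $|\sum\epsilon_jz_j|\le d\max_j|z_j|$.

Let $X_1,\dots,X_{2n}$ be any copies of $X$, and let $D_j=X_{2j-1}-X_{2j}$. At each point of $\Omega$ take the lexicographically first sign vector minimizing $|\sum\epsilon_jD_j|$. Multiply it by a single fair sign, independent of the $X_i$, and call the result $(\epsilon_j)$. Then $S=\sum\epsilon_jD_j$ is symmetric, and $\|S\|\le4dn\,\delta_{2n}(X)$.

Put $Y_j=X_{2j}$ if $\epsilon_j=1$, and $Y_j=X_{2j-1}$ otherwise. Conditionally on the $X_i$, each $\epsilon_j$ is a fair sign, so $Y_j\sim X$. Moreover
\[
X_1+\dots+X_{2n}=2Y_1+\dots+2Y_n+S.
\]
By \eqref{nfold}, subadditivity and Lemma \ref{lem:bounded},
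\[
2n\varrho(X)\le n\varrho(2X)+C\big(1+4dn\,\delta_{2n}(X)\big).
\]
Divide by $n$ and use (D). Together with subadditivity, this gives $\varrho(2X)=2\varrho(X)$. For $n\le2^k$ we then have
\[
2^k\varrho(X)=\varrho(2^kX)\le\varrho(nX)+(2^k-n)\varrho(X).
\]
Thus $\varrho(nX)=n\varrho(X)$ for all $n$, and the lemma follows.
\end{proof}

By scaling, Lemma \ref{lem:bounded} improves to
\begin{equation}\label{linear}
\varrho(S)\le C\|S\|\quad(S\text{ symmetric}),\qquad\varrho(X)+\varrho(-X)\le C\|X\|.
\end{equation}
Also, $\varrho(Y)\le\varrho(X)$ whenever $Y$ is an arithmetic mean of copies of $X$.

\subsubsection{Removing the additive part}

A \emph{halving chain} from $X$ is a sequence $X_0=X,X_1,X_2,\dots$ such that, for each $k$, $X_{k+1}\sim\frac12(X_k'+X_k'')$ for some copies $X_k',X_k''$ of $X_k$. By gluing, $X_k$ has the law of a mean of $2^k$ copies of $X$. The next lemma is an elementary substitute for Kwapie\'n's theorem that bounded centered functions are coboundaries \cite{Kwapien,BBS}.

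\begin{lemma}\label{lem:chain}
\emph{(i)} Let $(X_k)$ be a halving chain from $X$ with $\sum\|X_k\|<\infty$. There is $W\in\X_d$ with $\|W\|\le\frac12\sum\|X_k\|$ such that $f(X)\le2f(W)+2f(-W)$ for every law invariant subadditive $f$.

\emph{(ii)} Every bounded centered $B$ has a halving chain with
\[
\|B_k\|_\infty\le4\sqrt d\,2^{-k/d}\|B\|_\infty.
\]
\end{lemma}

\begin{proof}
(i) Take the pairs $(X_k',X_k'')$, $k\ge0$, independent of each other. Put $W=\frac12\sum X_k'$ and $W'=\frac12\sum X_k''$, so that $W'\sim W$. Both $W+W'$ and $2W-X_0'$ are sums of independent copies of $X_1,X_2,\dots$, so they have the same law. Therefore
\[
f(X)\le f(2W)+f(X_0'-2W)=f(2W)+f(-W-W')\le2f(W)+2f(-W).
\]

(ii) Suppose that one coordinate of $B_k$ lies in $[\alpha,\beta]$ and has quantile function $Q$. Couple two copies of $B_k$ so that this coordinate equals $Q(\xi)$ in the first and $Q(1-\xi)$ in the second. One of these numbers lies in $[\alpha,Q(\frac12)]$ and the other in $[Q(\frac12),\beta]$. Their mean thus lies in a fixed interval of length $(\beta-\alpha)/2$. Every other coordinate stays in any interval that contained it.

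Treat the coordinates cyclically. After $k$ steps each of them is centered and lies in an interval of length $2^{1-\lfloor k/d\rfloor}\|B\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:minorant}
There is a law invariant additive functional $A\le\varrho$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:chain} and \eqref{linear} give a constant $C'$ with $\varrho(B)\le C'\|B\|_\infty$ for all bounded centered $B$. Along the chain of Lemma \ref{lem:chain}(ii),
\[
\varrho(B)\ge\varrho(B_k)\ge-\varrho(-B_k)\ge-C'\|B_k\|_\infty\longrightarrow0.
\]
Hence $\varrho(B)\ge0$ for all such $B$.

Next let $Z=S_1+\dots+S_r$, with each $S_j$ symmetric. Fix $n$, and choose $R$ with $\Prob(\max_j|S_j|>R)\le1/n$. We can then take $n$ copies $(S_{i1},\dots,S_{ir})$ of $(S_1,\dots,S_r)$ for which the events $\{\max_j|S_{ij}|>R\}$, $i\le n$, are disjoint. Put
\[
T_j=\frac1n\sum_iS_{ij}\one_{\{|S_{ij}|>R\}},\qquad B=\frac1n\sum_{i,j}S_{ij}\one_{\{|S_{ij}|\le R\}}.
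\]
The terms of $T_j$ are symmetric and disjointly supported, so $T_j$ is symmetric and $\|T_j\|\le\delta_n(S_j)$. The vector $B$ is bounded and centered, and $B+\sum T_j$ is a mean of copies of $Z$. Consequently
\[
\varrho(Z)\ge\varrho\Big(B+\sum_jT_j\Big)\ge\varrho(B)-\sum_j\varrho(-T_j)\ge-C\sum_j\delta_n(S_j).
\]
By (D), $\varrho(Z)\ge0$.

Let $\mathcal Z\subset\X_d$ be the linear space of finite sums of differences $X'-X''$ with $X'\sim X''$. By \eqref{twosym}, every element of $\mathcal Z$ has the law of a finite sum of symmetric vectors. Thus $\varrho\ge0$ on $\mathcal Z$.

Regard $\X_d$ as a vector space over $\mathbb Q$, on which $\varrho$ is sublinear by Lemma \ref{lem:homog}. The Hahn--Banach theorem holds, with its usual proof, for real-valued $\mathbb Q$-linear maps. It extends the zero functional on $\mathcal Z$ to an additive $A\le\varrho$. Since $A$ vanishes on $\mathcal Z$, it is law invariant.
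\end{proof}

Put $\varrho_0=\varrho-A$. This functional is structure neutral and nonnegative, so
\[
0\le\varrho_0(X)\le\varrho_0(X)+\varrho_0(-X)=\varrho(X)+\varrho(-X)\le C\|X\|.
\]
Being subadditive, $\varrho_0$ is $C$-Lipschitz. By Lemma \ref{lem:homog} and continuity, it is sublinear. This proves Theorem \ref{thm:ri}(i).

\subsubsection{Identifying the convex part}

For monotone, cash invariant functionals, the following representation is due to Ekeland and Schachermayer \cite{ES}.

\begin{lemma}\label{lem:repr}
There are $\mu\in\mathcal P_1$ and a finite positive measure $\kappa$ on the sphere such that $\varrho_0=\varrho_\mu+\sigma_\kappa$ on $L^\infty_d$.
\end{lemma}

\begin{proof}
Let $Y$ be bounded and let $\mathcal G$ be a finite $\sigma$-field. Apply Lemma \ref{lem:chain}(ii) to $Y-\E[Y|\mathcal G]$ conditionally on each atom of $\mathcal G$. This shows that $\E[Y|\mathcal G]$ is a uniform limit of means of copies of $Y$. Hence
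\begin{equation}\label{jensen}
\varrho_0(\E[Y|\mathcal G])\le\varrho_0(Y).
\end{equation}

Let $\alpha$ be a pair consisting of a finite set $\{X_1,\dots,X_n\}$ of simple vectors and a number $\varepsilon>0$. By \eqref{nfold}, some sum of copies $W=\sum\tilde X_i$ satisfies $\varrho_0(W)>\sum\varrho_0(X_i)-\varepsilon$. Let $\mathcal G$ be the finite $\sigma$-field generated by $W$. By sublinearity there is a $\mathcal G$-measurable $U$ such that $\E[U\cdot Y]\le\varrho_0(Y)$ for all $\mathcal G$-measurable $Y$, with equality at $Y=W$. By \eqref{jensen}, the inequality holds for all bounded $Y$.

Let $\mu_\alpha$ be the law of $U$. As $U$ is simple, every coupling of $\mu_\alpha$ with the law of $Y$ is the law of some pair $(U,\tilde Y)$. So $\varrho_{\mu_\alpha}\le\varrho_0$ on $L^\infty_d$. On the other hand,
\[
\sum_i\varrho_{\mu_\alpha}(X_i)\ge\E[U\cdot W]>\sum_i\varrho_0(X_i)-\varepsilon.
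\]
Direct the pairs $\alpha$ by enlarging the set and decreasing $\varepsilon$. We obtain $\varrho_{\mu_\alpha}(X)\to\varrho_0(X)$ for every simple $X$. Testing with $Y=U/|U|$, where $0/0=0$, also gives $\int|u|\,d\mu_\alpha\le C$.

Consider the compact set $K=\{(t,v)\in\R_+\times\R^d:\ t+|v|=1\}$. Let $m_\alpha$ be the image of $(1+|u|)\,d\mu_\alpha(u)$ under $u\mapsto(1,u)/(1+|u|)$. Its mass is at most $1+C$, and $\int t\,dm_\alpha=1$. Along a subnet, $m_\alpha$ converges weakly to a measure $m$ with the same two properties. The part of $m$ on $\{t>0\}$ arises in the same way from some $\mu\in\mathcal P_1$. The part on $\{t=0\}$ is a measure $\kappa$ on the sphere.

Let $X$ take the values $x_1,\dots,x_r$ with probabilities $\pi_k>0$, and put
\[
\Psi_m(w)=\sum_k\pi_kw_k+\int_K\max_k(v\cdot x_k-tw_k)\,dm(t,v),\qquad w\in\R^r.
\]
By Proposition \ref{prop:ot}(iii) in the Appendix,
\[
\inf\Psi_{m_\alpha}=\varrho_{\mu_\alpha}(X),\qquad\inf\Psi_m=\varrho_\mu(X)+\sigma_\kappa(X).
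\]
These functions do not change when the same constant is added to every $w_k$, so we may impose $\min_kw_k=0$. With $M=(1+C)\|X\|_\infty$, each of them is then at least $\sum\pi_kw_k-M$, while its value at $0$ is at most $M$. All the infima can therefore be taken over the compact set $\{w\ge0:\sum\pi_kw_k\le2M\}$.

The $\Psi_{m_\alpha}$ are equi-Lipschitz and converge pointwise to $\Psi_m$, hence uniformly on this set. Thus $\varrho_0=\varrho_\mu+\sigma_\kappa$ on simple vectors. Both sides are Lipschitz for $\|\cdot\|_\infty$, so they agree on $L^\infty_d$.
\end{proof}

We can now prove Theorem \ref{thm:ri}(ii). Its hypothesis implies (D), so the preceding lemmas apply. Let $Y\in\X$ be unbounded, and let $F_n=\{|Y|>n\}$. Then $\|\one_{F_n}\|\le\|Y\|/n$, and $0<\Prob(F_n)<1$ for large $n$. For $x\in\R^d$ and such $n$,
\[
\int(\theta\cdot x)^+d\kappa(\theta)=\sigma_\kappa(x\one_{F_n})=\varrho_0(x\one_{F_n})-\varrho_\mu(x\one_{F_n}).
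\]
Both terms on the right tend to $0$, the second because $\mu\in\mathcal P_1$. Hence $\kappa=0$.

For $U\sim\mu$ and bounded $Z\ge0$, we now have $\E[|U|Z]\le\varrho_0(ZU/|U|)\le C\|Z\|$. By monotone convergence, $\mu$ is admissible. The Lipschitz functionals $\varrho_0$ and $\varrho_\mu$ agree on a dense subspace of $\X_d$, so they are equal. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed functionals are structure neutral by Lemma \ref{lem:solutions} and Example \ref{ex:tail}. Conversely, let $\varrho$ be structure neutral. For $1\le p<\infty$, Theorem \ref{thm:ri} gives $\varrho=\varrho_\mu+A$. For $p=\infty$, Theorem \ref{thm:ri}(i) and Lemma \ref{lem:repr} give $\varrho=\varrho_\mu+\sigma_\kappa+A$. In both cases $A$ has the stated form by Proposition \ref{prop:additive} in the Appendix.

Now let $p<1$ and $X\in L^p_d$. Take an event $F$ of probability $\frac12$ and an integer variable $\tau$ with $\Prob(\tau=k)=2^{-k-1}$ for $k\ge0$, such that $X$, $F$ and $\tau$ are independent. Put $Y=2^\tau X$. If $p>0$, then $\|Y\|=\E[2^{p\tau}]\,\|X\|$ and $\E[2^{p\tau}]<\infty$. If $p=0$, then $\|Y\|\le1$. The vectors
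\[
Y'=X\one_F+2Y\one_{F^c},\qquad Y''=X\one_{F^c}+2Y\one_F
\]
are copies of $Y$, and $X=Y'+Y''-Y-Y$. By Lemma \ref{lem:bounded},
\[
\varrho(X)\le2\varrho(Y)+2\varrho(-Y)\le C'(1+\|X\|),
\]
with $C'$ independent of $X$. Apply this bound to sums of $n$ copies of $X$, and split each copy at the level $R$. By \eqref{nfold},
\[
n\varrho(X)\le C'\big(1+\phi(nR)+n\|X\one_{\{|X|>R\}}\|\big).
\]
Divide by $n$, let $n\to\infty$, and then let $R\to\infty$. We get $\varrho\le0$. Since $\varrho(X)+\varrho(-X)\ge0$, it follows that $\varrho=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to show that the additive part is $u_0\cdot\E X$ for some $u_0\in\R^d$, because this term is absorbed by translating $\mu$. In case (i), $a$ is additive and measurable, hence linear. In case (ii), the additive part is bounded above on a ball, hence linear and continuous. It equals $a(\E X)$ on the dense subspace $L^\infty_d$, and so everywhere.

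Finally, (iii) implies (ii). Otherwise there would be $X_n$ with $\|X_n\|\le2^{-n}$ and $\varrho(X_n)\to\infty$, although all the $X_n$ are dominated by $(\sum_k|X_k|)(1,\dots,1)\in L^p_d$.
\end{proof}

\section{The multivariate Kusuoka theorem for general baselines}

The second theorem of \cite{EGH} concerns convex, lower semicontinuous functionals on $L^2_d$ and absolutely continuous baselines. In this section we replace convexity by subadditivity, drop semicontinuity, and allow discrete and singular baselines.

\begin{definition}[$\mu$-comonotonicity, after \cite{EGH}]
Let $\mu\in\mathcal P_q$. Two vectors $X,Y\in L^p_d$ are \emph{$\mu$-comonotonic} if a single $U\sim\mu$ satisfies both $\E[X\cdot U]=\varrho_\mu(X)$ and $\E[Y\cdot U]=\varrho_\mu(Y)$. A functional $\varrho$ is \emph{$\mu$-regular} if it is law invariant and $\varrho(X+Y)=\varrho(X)+\varrho(Y)$ for all such pairs.
\end{definition}

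Every vector has a copy that is $\mu$-comonotonic with itself, so a $\mu$-regular functional satisfies $\varrho(2X)=2\varrho(X)$. If it is convex, it is therefore subadditive.

\begin{theorem}\label{thm:kusuoka}
Let $1\le p<\infty$, and suppose that $\mu\in\mathcal P_q$ is not carried by an affine line. A functional $\varrho:L^p_d\to\R$ is subadditive and $\mu$-regular if and only if
\[
\varrho=\lambda\varrho_\mu+A
\]
with $\lambda\ge0$ and $A$ law invariant and additive. For $p>1$, $A$ is an additive function of the mean.
\end{theorem}

\begin{proof}
These functionals are clearly subadditive and $\mu$-regular. Conversely, let $\varrho$ have both properties. Gluing optimal couplings shows that any two vectors have $\mu$-comonotonic copies, so $\varrho$ is structure neutral. By Theorem \ref{thm:main}, $\varrho$ is the sum of some $\varrho_\nu$ and a law invariant additive functional. Thus $\varrho_\nu$ is $\mu$-regular, and it suffices to show that $\nu$ is the image of $\mu$ under a map $u\mapsto\lambda u+u_0$ with $\lambda\ge0$.

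Let $(\theta_j)_{j\ge1}$ be dense in the unit sphere, let $U\sim\mu$, and put
\[
X_j=2^{-j}\arctan(\theta_j\cdot U)\,\theta_j,\qquad X=\sum_jX_j.
\]
Both $X_j$ and $X-X_j$ have the form $\nabla\psi(U)$, with $\psi$ convex, Lipschitz and $C^1$. By Proposition \ref{prop:ot}(iv), they are $\mu$-comonotonic. By gluing we may assume that some $V\sim\nu$ satisfies $\E[X\cdot V]=\varrho_\nu(X)$. Then
\[
\E[X_j\cdot V]+\E[(X-X_j)\cdot V]=\varrho_\nu(X_j)+\varrho_\nu(X-X_j),
\]
which forces $\E[X_j\cdot V]=\varrho_\nu(X_j)$ for every $j$.

Let $\Gamma$ be the support of the law of $(U,V)$, and let $(u,v),(u',v')\in\Gamma$. As $X_j$ is a continuous function of $U$, Proposition \ref{prop:ot}(ii) gives
\[
\big(\arctan(\theta_j\cdot u)-\arctan(\theta_j\cdot u')\big)\,\theta_j\cdot(v-v')\ge0.
\]
Hence $(\theta\cdot(u-u'))(\theta\cdot(v-v'))\ge0$ for each $\theta=\theta_j$, and then for all $\theta$. If $u\ne u'$, this means that $v-v'$ is a nonnegative multiple of $u-u'$.

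For three points of $\Gamma$ with noncollinear first coordinates, the three multipliers coincide, by linear independence in the identity $(v_1-v_2)+(v_2-v_3)=v_1-v_3$. Such a triple exists by the hypothesis on $\mu$. Fix one, and write $v_i=\lambda u_i+u_0$. For any $(u,v)\in\Gamma$, the point $u$ lies off at least one of the three lines through two of the $u_i$. The same argument gives $v=\lambda u+u_0$. Thus $V=\lambda U+u_0$ almost surely.
\end{proof}

\begin{remark}
The value $\lambda=0$ has to be allowed, since $u_0\cdot\E X$ is $\mu$-regular. The hypothesis on $\mu$ cannot simply be omitted: for $d=1$ and nonatomic $\mu$, every $\varrho_\nu$ is $\mu$-regular.
\end{remark}

\section{Sharpness of the conditions on the space of risks}

In this section $\X$ is an r.i.\ space with the \emph{Fatou property}: if $0\le X_n\uparrow X$ and $\sup\|X_n\|<\infty$, then $X\in\X$ and $\|X\|=\lim\|X_n\|$. We show that both hypotheses of Theorem \ref{thm:ri} are then necessary.

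\begin{theorem}\label{thm:sharp}
Let $\X$ have the Fatou property, and let $d\ge1$.
\begin{itemize}
\item[(i)] If \emph{(D)} fails, there is a Lipschitz, nondecreasing, structure neutral $\varrho:\X_d\to\R$ with $\varrho(2V)<2\varrho(V)$ for some $V$. Hence all continuous structure neutral functionals on $\X_d$ are convex if and only if \emph{(D)} holds.
\item[(ii)] All structure neutral functionals on $\X_d$ have the form $\varrho_\mu+A$, with $A$ law invariant and additive, if and only if $L^\infty$ is a dense proper subspace of $\X$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:ri} gives the positive assertions. It suffices to construct the counterexamples for $d=1$, and then apply them to the first coordinate.

Let $\X'$ be the associate space of $\X$. By the Lorentz--Luxemburg theorem and its rearrangement invariant form \cite[Chapters 1 and 2]{BS},
\begin{equation}\label{LL}
\|X\|=\sup_{\|U\|_{\X'}\le1}\E|XU|=\sup_{\|U\|_{\X'}\le1}\int_0^1X^*U^*,
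\end{equation}
and these suprema are finite exactly when $X\in\X$. Put $H_X(t)=\int_0^tX^*$. Writing $U^*(s)=\nu((s,1])$ and using \eqref{delta}, we get a family $\mathcal N$ of positive measures on $(0,1]$ such that
\begin{equation}\label{norming}
\|X\|=\sup_{\nu\in\mathcal N}\int H_X\,d\nu,\qquad\delta_n(X)=\sup_{\nu\in\mathcal N}\int H_X(t/n)\,d\nu(t).
\end{equation}
So $\delta_n$ decreases to a seminorm $\delta$, which vanishes on $L^\infty$.

\begin{example}
Condition \emph{(D)} fails for the Marcinkiewicz norm $\|X\|=\sup_{0<t\le1}\log(e/t)H_X(t)$. Indeed, $\delta(X)=1$ when $H_X(t)=1/\log(e^2/t)$.
\end{example}

\subsection{A nonconvex solution}

We first find a risk whose values are widely spaced and on which (D) still fails.

\begin{lemma}\label{lem:lacunary}
If \emph{(D)} fails, there is $V\ge0$ in $\X$ with $\delta(V)>0$, whose nonzero values form a sequence $v_1<v_2<\cdots$ with $v_{k+1}\ge4v_k$ and $v_{k+1}/v_k\to\infty$.
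\end{lemma}

\begin{proof}
Take $X$ with $\delta(X)>0$ and $\E|X|=1$, and write $H=H_X$. Choose $1=t_0>t_1>\cdots$ with $H(t_i)=2^{-i}$, so that $t_i\to0$. By concavity, $s_i=2^{-i}/t_i$ is nondecreasing. For $I\subset\{1,2,\dots\}$ put
\[
V_I=\sup_{i\in I}s_i\one_{\{\xi\le t_i\}},\qquad V_\emptyset=0.
\]
Then $V_I\in\X$ by \eqref{norming}, because
\[
H_{V_I}(t)\le\sum_{t_i\le t}2^{-i}+t\max_{t_i>t}s_i\le3H(t),\qquad0<t<1.
\]

Let $J_n=\{i\ge1:\ t_{i-1}\ge nt_i\}$. We claim that
\begin{equation}\label{gap}
H(t/n^2)\le\tfrac12H(t)+4H_{V_{J_n}}(t),\qquad0<t\le1.
\end{equation}
Choose $i$ with $t_i<t\le t_{i-1}$, so that $2^{-i}\le H(t)\le2^{1-i}$. If neither $i$ nor $i+1$ is in $J_n$, then $t/n^2<t_{i+1}$, and $H(t/n^2)\le2^{-i-1}\le H(t)/2$. Otherwise $H_{V_{J_n}}(t)\ge2^{-i-1}\ge H(t)/4$. This proves \eqref{gap}.

By \eqref{gap} and \eqref{norming}, $\delta_{n^2k}(X)\le\frac12\delta_k(X)+4\delta_k(V_{J_n})$. Letting $k\to\infty$ gives $\delta_n(V_{J_n})\ge\delta(V_{J_n})\ge\delta(X)/8$. By monotone convergence, some finite $I_n\subset J_n$ satisfies $\delta_n(V_{I_n})\ge\delta(X)/9$. For $I=\bigcup_nI_n$ we obtain $\delta(V_I)\ge\delta(X)/9$. In particular, $V_I$ is unbounded.

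For each $n$, all but finitely many $i\in I$ lie in $J_n$, and then $s_i\ge\frac n2s_{i-1}$. So the ratios of consecutive values of $V_I$ tend to infinity. Take $V=V_I\one_{\{V_I>R\}}$ with $R$ large; this does not change $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $V$ be given by Lemma \ref{lem:lacunary}. We start with a linear functional of Dixmier type \cite{Dixmier,SZ}. Choose $\nu_n\in\mathcal N$ with $\int H_V(2^{-n}t)\,d\nu_n(t)\ge\delta(V)/2$, and fix a free ultrafilter $\mathcal U$ on the positive integers. For $Y\ge0$ in $\X$, put
\[
\varphi(Y)=\lim_{\mathcal U}\frac1n\sum_{j=1}^n\int H_Y(2^{-j}t)\,d\nu_n(t)\ \in[0,\|Y\|].
\]
For $Y,Z\ge0$ and $t\le\frac12$ we have $H_{Y+Z}(t)\le H_Y(t)+H_Z(t)\le H_{Y+Z}(2t)$. Shifting $j$ by one changes the average for $Y+Z$ by at most $\|Y+Z\|/n$. Hence $\varphi$ is additive on the positive cone, and it extends to a positive, continuous, law invariant linear functional on $\X$. We have $\varphi(V)\ge\delta(V)/2>0$. Since $\int t\,d\nu_n\le1$, we also have $\varphi(1)=0$, so $\varphi$ vanishes on $L^\infty$.

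Define $h:(0,\infty)\to[\frac12,1]$ as follows. It equals $1$ on $(0,v_1]$ and $v_k/t$ on $[v_k,2v_k]$. On $[2v_k,v_{k+1}]$ it rises from $\frac12$ to $1$ as an affine function of $\log t$. Put $g(t)=th(t)$ for $t>0$, and $g(t)=0$ for $t\le0$. Then $g$ is nondecreasing and $2$-Lipschitz, and $g(2v_k)=g(v_k)=v_k$. Set
\[
\varrho(Y)=\E Y+\varphi(g(Y)).
\]
This functional is Lipschitz, nondecreasing and law invariant, and $\varrho(Y+c)=\varrho(Y)+c$ for constants $c$. Moreover $\varrho(0)=0$ and $2\varrho(V)-\varrho(2V)=\varphi(V)>0$, so $\varrho$ is not convex.

To prove subadditivity, fix $\varepsilon>0$. Since $v_{k+1}/v_k\to\infty$, there is $R>0$ with $th'(t)\le\varepsilon$ for almost all $t\ge R$. If $R\le s\le r$, then $s(h(r)-h(s))\le\varepsilon s\log(r/s)\le\varepsilon r$. If $0<s<R$, the same quantity is at most $R$. Taking $r=s+t$ gives, for $s,t>0$,
\[
g(s+t)\le g(s)+g(t)+2\varepsilon(|s|+|t|)+2R.
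\]
By monotonicity of $g$, this also holds when $s\le0$ or $t\le0$. Applying $\varphi$ yields
\[
\varrho(Y+Z)\le\varrho(Y)+\varrho(Z)+2\varepsilon\varphi(|Y|+|Z|),
\]
and we let $\varepsilon\to0$.

Finally, any $Y$ and $Z$ have copies $\tilde Y,\tilde Z$ for which $\min(|\tilde Y|,|\tilde Z|)$ is bounded: place the large values of the two variables on disjoint events. As $|g(s+t)-g(s)-g(t)|\le4\min(|s|,|t|)$ and $\varphi$ vanishes on $L^\infty$, these copies satisfy $\varrho(\tilde Y+\tilde Z)=\varrho(Y)+\varrho(Z)$. So $\varrho$ is structure neutral.
\end{proof}

\subsection{A singular solution}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
A law invariant additive functional vanishes on symmetric vectors. It is therefore enough to find a solution that agrees with no $\varrho_\mu$ on symmetric vectors. If $\X=L^\infty$, take the essential supremum. It equals $1$ at $\one_F-\one_G$ for disjoint events of equal positive probability, whereas $\varrho_\mu(\one_F-\one_G)$ tends to $0$ with that probability.

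Suppose now that $L^\infty$ is not dense. There are $X\ge0$ in $\X$ and $c>0$ with $\|X\one_{\{X>n\}}\|>c$ for all $n$. By \eqref{LL}, choose $U_n\ge0$, vanishing off $\{X>n\}$, with $\|U_n\|_{\X'}\le1$ and $\E[XU_n]>c$. Then $\E U_n\le\|X\|/n$.

Let $\mu_n$ be the law of $U_n$, and let $\varrho$ be the limit of $\varrho_{\mu_n}$ along a free ultrafilter. This functional is finite, sublinear, law invariant and additive on comonotonic pairs of random variables. Hence it is structure neutral. It vanishes on $L^\infty$.

For $R$ large, take a copy $X'$ of $X\one_{\{X>R\}}$ supported in $\{X\le R\}$. Then $S=X\one_{\{X>R\}}-X'$ is symmetric, and $\varrho(S)\ge c$ because $\E[SU_n]>c$ for $n\ge R$. If $\varrho$ agreed with $\varrho_\mu$ on symmetric vectors, dominated convergence in each coupling would give
\[
c\le\varrho_\mu(S)\le\liminf_k\varrho_\mu(S\one_{\{|S|\le k\}})=0,
\]
a contradiction.
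\end{proof}

\section*{Conclusion}

Of the three axioms of strong coherence, structure neutrality carries the whole content on Lebesgue spaces. Convexity and continuity serve only to exclude additive functionals, which we have listed. The same is true on every r.i.\ space satisfying (D), and on no other r.i.\ space with the Fatou property. When bounded risks are not dense, we have exhibited additional singular solutions, but we have not classified them.

\appendix

\section{Law invariant additive functionals}

For scalar linear functionals, results of the following kind go back to \cite{Kwapien,FK}. In \cite{FK} the criterion is expressed through the Hardy operator.

\begin{proposition}\label{prop:additive}
Let $A:L^p_d\to\R$ be law invariant and additive, and let $a$ be its restriction to constant vectors. If $1<p\le\infty$, then $A(X)=a(\E X)$. If $p=1$, then $A(X)=a(\E X)+b(\Lambda(X))$ for some additive $b:c_0/\ell^1\to\R$.
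\end{proposition}

\begin{proof}
After subtracting $a(\E X)$, we may assume $a=0$. By Lemma \ref{lem:chain}(i) with $f=\pm A$, we have $A(X)=0$ whenever $X$ has a halving chain with summable norms. By Lemma \ref{lem:chain}(ii), $A$ vanishes on $L^\infty_d$.

Let $1<p<\infty$ and let $X$ be centered. The means $X_k$ of $2^k$ independent copies of $X$ form a halving chain. The Marcinkiewicz--Zygmund inequality gives $\|X_k\|_p=O(2^{-k\gamma})$ with $\gamma=\min(\frac12,1-\frac1p)>0$. So $A(X)=0$, and hence $A=0$.

Let $p=1$. It suffices to show that $\Lambda(X)=0$ implies $A(X)=0$. Indeed, $A$ then factors through a $\mathbb Q$-linear map on the range of $\Lambda$, and that map extends to $c_0/\ell^1$.

Suppose, then, that the vectors $m_k=\E[X\one_{\{|X|>2^k\}}]$ satisfy $\sum|m_k|<\infty$. For $j$ large there are pairwise disjoint events $F_k,G_k\subset\{|X|\le2^j\}$, $k\ge j$, with $\Prob(F_k)=\Prob(G_k)=2^{-k}|m_k|$. Put $z_k=2^km_k/|m_k|$, or $z_k=0$ if $m_k=0$, and
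\[
Y=X\one_{\{|X|>2^j\}}+\sum_{k\ge j}z_k(\one_{F_k}-\one_{G_k})-z_j\one_{F_j}.
\]
The series is integrable and symmetric, and $A$ vanishes on bounded vectors. Hence $A(Y)=A(X)$.

The vector $Y$ is supported on the disjoint events
\[
E_k=\{2^k<|X|\le2^{k+1}\}\cup G_k\cup F_{k+1},\qquad k\ge j.
\]
On $E_k$ we have $|Y|\le2^{k+1}$, and
\[
\E[Y\one_{E_k}]=(m_k-m_{k+1})-m_k+m_{k+1}=0.
\]
Also $\sum_k2^k\Prob(E_k)\le\E|X|+2\sum_k|m_k|<\infty$. Apply Lemma \ref{lem:chain}(ii) conditionally on each $E_k$ of positive probability. This produces a halving chain $(Y_l)$ from $Y$ with $\|Y_l\|_1=O(2^{-l/d})$. Therefore $A(Y)=0$.
\end{proof}

\section{Facts from optimal transportation}

Items (i)--(iii) below are the case of the cost $-x\cdot u$ in \cite[Theorems 4.1 and 5.10]{Villani}. Item (iv) follows from Fenchel's inequality $x\cdot u\le\psi^*(x)+\psi(u)$, where $\psi^*$ is the convex conjugate, and from equality at $x=\nabla\psi(u)$.

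\begin{proposition}\label{prop:ot}
Let $1\le p\le\infty$, $X\in L^p_d$ and $\mu\in\mathcal P_q$.
\begin{itemize}
\item[(i)] The supremum defining $\varrho_\mu(X)$ is attained by some coupling.
\item[(ii)] Any two points $(x,u)$ and $(x',u')$ in the support of an optimal coupling satisfy $(x-x')\cdot(u-u')\ge0$.
\item[(iii)] If $X$ takes the values $x_1,\dots,x_r$ with probabilities $\pi_k>0$, then
\[
\varrho_\mu(X)=\inf_{w\in\R^r}\Big\{\sum_k\pi_kw_k+\int\max_k(u\cdot x_k-w_k)\,d\mu(u)\Big\}.
\]
\item[(iv)] If $U\sim\mu$ and $\psi:\R^d\to\R$ is convex, Lipschitz and $C^1$, then $\varrho_\mu(\nabla\psi(U))=\E[\nabla\psi(U)\cdot U]$.
\end{itemize}
\end{proposition}

\end{document}
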